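\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\ox}{\vec{x}}
\newcommand{\oc}{\vec{c}}

\DeclareMathOperator{\Coh}{coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\inv}{inv}

\title[Kac's Theorem for canonical algebras]{Kac's Theorem for canonical algebras, and the cohomology of indecomposable parabolic bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
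\begin{abstract}
We strengthen Crawley-Boevey's analogue of Kac's Theorem for weighted
projective lines by showing that every positive root is the type of an
indecomposable sheaf with natural cohomology. It follows that Kac's Theorem
holds for all canonical algebras. We determine exactly which roots also carry
indecomposables without natural cohomology, and obtain the optimal bounds for
the degrees in the underlying vector bundle. The proof uses an exact count of
sheaves with a section over a finite field. When two of the flags are complete,
we find all vector bundles on the projective line which carry an
indecomposable parabolic structure.
\end{abstract}

\subjclass[2020]{Primary 14H60, 16G20.}
\keywords{Weighted projective line, canonical algebra, parabolic bundle,
natural cohomology, splitting type.}

\maketitle

\section{Natural cohomology}
Let $\XX$ be a weighted projective line over an algebraically closed field $K$,
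with marked points $a_1,\dots,a_k$ and weights $\mathbf{w}=(w_1,\dots,w_k)$.
We use the notation of \cite{GL,CB}. The category $\Coh\XX$ is hereditary, its
line bundles are the twists $\OO(\ox)$, and the twist $\tau$ by the dualizing
element gives Serre duality
\[
\Ext^1(X,Y)^*\cong\Hom(Y,\tau X).
\]
The simple sheaves at $a_i$ are $S_{ij}$ ($j\in\Z/w_i\Z$), numbered so that
$S_{i0}$ is a quotient of $\OO$ and $\tau S_{ij}=S_{i,j-1}$. We write
$\langle-,-\rangle$ for the Euler form and $(-,-)$ for its symmetrization.

Torsion-free sheaves, or \emph{bundles}, are identified with parabolic bundles.
Such a bundle $X$ consists of an \emph{underlying} vector bundle $E$ on $\PP^1$
and flags $E_{i1}\supseteq\dots\supseteq E_{i,w_i-1}$ in the fibres at the $a_i$.
Its \emph{type} is its class in the Grothendieck group
$\hat\Gamma=\Gamma\oplus\Z\delta$, namely
\[
[X]=\alpha+d\delta,\qquad \alpha=n\alpha_*+\sum_{i,j}n_{ij}\alpha_{ij},
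\]
where $n$ and $d$ are the rank and degree of $E$, and $n_{ij}=\dim E_{ij}$.
The \emph{dimension vector} $\alpha$ is \emph{strict}:
$n\ge n_{i1}\ge\dots\ge n_{i,w_i-1}\ge0$.
Here $\Gamma$ is the root lattice of the star-shaped graph whose vertex set $I$
consists of a centre $*$ and the vertices $ij$ ($1\le j<w_i$) on the $k$ legs.
The \emph{roots} in $\hat\Gamma$ are the nonzero multiples of $\delta$ and the
elements $\alpha+d\delta$ with $\alpha$ a root of this graph. We have
$(\delta,-)=0$, and the number
\[
p(\phi)=1-\langle\phi,\phi\rangle
\]
is zero for real roots and positive for imaginary roots.

Crawley-Boevey \cite[Theorem 1]{CB} proved that the types of the indecomposable
sheaves are exactly the positive roots, each real root occurring once and each
imaginary root infinitely often. This gives no control over the cohomology of
the indecomposables. Given a line bundle $L$, we call a sheaf $X$
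\emph{$L$-special} if $\Hom(L,X)$ and $\Ext^1(L,X)$ are both nonzero. We say
that $X$ has \emph{natural cohomology} if it is not $L$-special for any $L$.
The dimensions of all these spaces are then determined by the type of $X$.

\begin{theorem}
\label{t:natural}
An element $\phi\in\hat\Gamma$ is the type of an indecomposable sheaf with
natural cohomology if and only if it is a positive root. If $\phi$ is real, the
unique indecomposable of type $\phi$ has natural cohomology. If $\phi$ is
imaginary, those with natural cohomology depend on at least $p(\phi)$ parameters.
\end{theorem}

The number of parameters is recalled in Section~\ref{s:main}. One cannot allow
arbitrary exceptional sheaves in place of line bundles. For $w_i=3$, take $L$ and
$X$ to be the uniserial sheaves with tops $S_{i1}$ and $S_{i0}$ and lengths $2$
and $4$. Then $[X]$ is a real root, but $L$ is a subsheaf of $X$ and $\tau L$ is
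a quotient.

The endomorphism algebra $C$ of the tilting bundle
$T=\bigoplus_{0\le\ox\le\oc}\OO(\ox)$ is a \emph{canonical algebra} in the sense
of Ringel \cite{Ringel}, and every canonical algebra over $K$ arises this way.
The derived equivalence of \cite{GL} identifies $K_0(C)$ with $\hat\Gamma$, the
coordinates of $\phi$ being the numbers $\langle\OO(\ox),\phi\rangle$.

\begin{corollary}
The dimension vectors of the indecomposable modules for a canonical algebra are
exactly the roots with non-negative coordinates. A real root belongs to just one
isomorphism class of indecomposable modules, and an imaginary root to infinitely
many.
\end{corollary}

Indeed, the indecomposable modules correspond to the indecomposable sheaves $X$
with $\Ext^1(T,X)=0$ and to the shifts of those with $\Hom(T,X)=0$. If $\phi$ has
non-negative coordinates, a sheaf with natural cohomology satisfies the first
condition when its type is $\phi$, and the second when its type is $-\phi$.

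For tame canonical algebras the indecomposables are classified in \cite{Ringel}.
In general, Plamondon and Schiffmann \cite{PS} showed that the number of
absolutely indecomposable modules of a given dimension vector over a finite field
is polynomial in the size of the field. The corollary says when their polynomial
is nonzero.

We deduce Theorem~\ref{t:natural} from an exact criterion for the existence of
special indecomposables. It has the same form as the criterion for a curve of
genus $p(\phi)$ to have a line bundle with $H^0\neq0$ and $H^1\neq0$.

\begin{theorem}
\label{t:special}
Let $L$ be a line bundle and let $\phi\in\hat\Gamma$ have positive rank. There is
an $L$-special indecomposable of type $\phi$ if and only if $\phi$ is a root and
\[
|\langle L,\phi\rangle|<p(\phi).
\]
Such indecomposables depend on at most $p(\phi)-1-|\langle L,\phi\rangle|$
parameters, and if this number is zero there is exactly one.
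\end{theorem}

Since $\Ext^j(\OO(m\oc),X)=H^j(E(-m))$, these theorems give the following optimal
form of the boundedness result \cite[Lemma 1]{CB}. Recall that $E$ is
\emph{balanced} if the degrees of its line bundle summands differ by at most one.

\begin{corollary}
Let $\alpha$ be a strict root of rank $n$ and let $d\in\Z$. The balanced bundle of
rank $n$ and degree $d$ carries an indecomposable parabolic structure of dimension
vector $\alpha$. As $X$ runs over all indecomposables of type $\alpha+d\delta$, the
greatest and least degrees of line bundle summands of the underlying bundle are
exactly
\[
\left\lfloor\frac{d+p(\alpha)-1}{n}\right\rfloor+1
\quad\text{and}\quad
\left\lceil\frac{d-p(\alpha)+1}{n}\right\rceil-1 .
\]
\end{corollary}

Mellit \cite{Mellit} has a generating function, built from Macdonald polynomials,
for counting parabolic bundles with no subbundle of positive degree. Its symmetry
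in two variables suggests the threshold in Theorem~\ref{t:special}, but we make
no use of it.

One would like to go further, and decide for every bundle
$E=\bigoplus_{r=1}^n\OO_{\PP^1}(e_r)$ whether it carries an indecomposable
structure of dimension vector $\alpha$. Letellier \cite{Letellier} gave a
generating function for the number of such structures over a finite field, and
worked out the case of rank two. Say that $\alpha$ is \emph{complete} at $a_i$ if
it corresponds to a complete flag there, repetitions being allowed, and suppose
that this holds at $a_k$. A \emph{labelling} is a family of integers
$0\le\ell_i(r)<w_i$ ($1\le i<k$, $1\le r\le n$) with
$n_{ij}=|\{r\mid\ell_i(r)\ge j\}|$. Put
\[
\inv(r,s)=|\{i<k\mid \ell_i(r)>\ell_i(s)\}|.
\]
The \emph{graph} of the labelling has vertices $1,\dots,n$, with $r$ and $s$
joined when
\[
-\inv(s,r)<e_s-e_r<\inv(r,s).
\]

\begin{theorem}
\label{t:split}
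Let $\alpha$ be strict and complete at $a_k$. If $E$ carries an indecomposable
parabolic structure of dimension vector $\alpha$, then some labelling has a
connected graph. The converse holds if $\alpha$ is also complete at a second
point, or if the $e_r$ are distinct.
\end{theorem}

For example, let $k\ge3$, let all flags be complete, and let $e_1\le\dots\le e_n$.
Then the condition is that $e_{r+1}-e_r\le k-2$ for all $r$. Necessity holds
because $\inv(r,s)\le k-1$. For sufficiency take $\ell_2,\dots,\ell_{k-1}$
decreasing, and $\ell_1$ decreasing except that it increases within each block of
equal degrees; then $r$ is joined to $r+1$. In this example the necessity is in
\cite{Letellier}, and the same gap condition was found for line bundles on
spectral curves by Larson and Vemulapalli \cite{LV}.

A dimension count suggests that in general the condition should be that $\alpha$
is a root with $\dim\Ext^1(E,E)\le p(\alpha)$. The example disproves both
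implications. For $k=4$ the degrees $(0,2,4)$ occur, although
$\dim\Ext^1(E,E)=5$ and $p(\alpha)=4$. For $k=3$ the degrees $(0,0,0,2)$ do not
occur, although both numbers are $3$. We do not have a criterion covering all
$E$ and $\alpha$.

\section{Sheaves with a section}
In Sections 2 and 3 the base field is a finite field $F$ with $q$ elements, over
which the marked points are defined. The description of $\Coh\XX$ is unchanged,
except that the simple sheaf at an unmarked closed point of degree $e$ has type
$e\delta$; see \cite[\S2]{PS}.

Fix a line bundle $L$. A \emph{pair} $(X,s)$ consists of a sheaf $X$ and a map
$s:L\to X$. It is \emph{minimal} if the image of $s$ lies in no proper direct
summand of $X$. In particular the zero pair is minimal, and so is any pair with
$X$ indecomposable and $s\ne0$. Put
\[
N_L(\phi)=\langle L,\phi\rangle-\langle\phi,\phi\rangle
=\langle L,\phi\rangle+p(\phi)-1,
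\]
and note that $N_L(\phi+\delta)=N_L(\phi)+1$. Define polynomials $P_N$ by
\[
\sum_{N\in\Z}P_N(q)\,t^N=\prod_{j\ge1}\frac{1}{(1-t^j)^{|I|}\,(1-qt^j)}.
\]
Thus $P_N=0$ for $N<0$, and $P_N$ is monic of degree $N$ for $N\ge0$.

\begin{theorem}
\label{t:pairs}
If $\phi\in\hat\Gamma$ has non-negative rank, the number of isomorphism classes of
minimal pairs of type $\phi$ is $P_{N_L(\phi)}(q)$.
\end{theorem}

When the graph is Dynkin, the numbers $P_N(0)$ are the weight multiplicities of
the basic representation of the corresponding affine Lie algebra.

The proof repeatedly replaces an extension by a homomorphism, using Serre duality.
This device appears in the work of Mozgovoy and Schiffmann \cite{MS}. The count in
the next lemma is modelled on that of Crawley-Boevey and Van den Bergh \cite{CBV}.
Let $R$ be a finite-dimensional $F$-algebra. Call an element $x$ of an $R$-module
\emph{minimal} if $\Ann(x)\subseteq\rad R$, or equivalently, if no nonzero
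idempotent annihilates $x$. A pair $(X,s)$ is minimal exactly when $s$ is minimal
for $R=\End(X)$.

\begin{lemma}
\label{l:dual}
A finite-dimensional $R$-module $W$ and its dual $W^*$ have the same number of
$R^\times$-orbits of minimal elements.
\end{lemma}

\begin{proof}
Choose a linear form $\lambda$ on $R$ which vanishes on $\rad R$ and makes
$R/\rad R$ a symmetric algebra. A one-sided ideal is killed by $\lambda$ if and
only if it lies in $\rad R$. Let
\[
\Omega=\{(x,\eta)\in W\times W^*\mid \eta(rx)=\lambda(r)\text{ for all }r\in R\}.
\]
The fibre over $x$ is non-empty if and only if $x$ is minimal, and it then has
$|W|/|Rx|$ elements. A minimal $x$ has stabilizer $1+\Ann(x)$, so its orbit has
$|R^\times|\,|Rx|/|R|$ elements. Each minimal orbit therefore contributes
$|W|\,|R^\times|/|R|$ to $|\Omega|$. The same calculation applies to $W^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:pairs}]
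By twisting we may take $L=\OO$, and we write $N$ for $N_L$. Let $m(\phi)$ be the
number of minimal pairs of type $\phi$. For a quotient $B$ of $\OO$, let
$m(\phi,B)$ be the number in which $s$ has the same kernel as $\OO\to B$. Clearly
$m(\phi,0)$ is $1$ if $\phi=0$, and $0$ otherwise.

A pair with image $B$ is determined by $Y=X/B$ and an $\Aut(Y)$-orbit of classes
$\xi\in\Ext^1(Y,B)$. It fails to be minimal exactly when $\xi$ vanishes on a
nonzero direct summand of $Y$, that is, when $\xi$ is not minimal for $\End(Y)$.
The dual module is $\Hom(B,\tau Y)$, and its minimal elements are the minimal
pairs on $\tau Y$ which factor through $B$. Lemma~\ref{l:dual} gives
\begin{equation}
\label{e:rec}
m(\phi,B)=\sum_{B'}m(\tau(\phi-[B]),B'),
\end{equation}
where $B'$ runs over the quotients of $B$.

Suppose that $\phi$ has positive rank. The torsion subsheaf of $X$ is a proper
direct summand, so in a minimal pair $s$ is injective. Thus $m(\phi)=m(\phi')$,
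where $\phi'=\tau(\phi-[\OO])$. Also
\[
\langle\OO,\phi'\rangle=1-\langle\phi,\OO\rangle,\qquad
\langle\phi',\phi'\rangle=\langle\phi,\phi\rangle-\langle\OO,\phi\rangle-\langle\phi,\OO\rangle+1,
\]
so $N(\phi')=N(\phi)$. This reduces the theorem to rank zero.

In rank zero, iterating (\ref{e:rec}) shows that $m(\phi)$ is the number of chains
of torsion quotients
$\OO\twoheadrightarrow B_0\twoheadrightarrow B_1\twoheadrightarrow\cdots$,
eventually zero, with $\phi=\sum_j\tau^{-j}[B_j]$. The iteration stops because
each nonzero $B_j$ lowers the degree. A torsion quotient of $\OO$ is determined by
its length at each closed point, so a chain amounts to a partition $\mu$ at each
closed point, almost all of them empty.

At an unmarked point of degree $e$, the partition contributes $e|\mu|\delta$ to
$\phi$ and $e|\mu|$ to $N(\phi)$. At $a_i$ it contributes $\sum_j c_j[S_{ij}]$ to
$\phi$, where $c_j$ is the number of boxes $(r,s)$ of $\mu$ with $r-s\equiv j$
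modulo $w_i$. Its contribution to $N(\phi)$ is
\begin{equation}
\label{e:weight}
c_0-\tfrac12\sum_{j\in\Z/w_i\Z}(c_j-c_{j+1})^2 .
\end{equation}
We use three standard facts about partitions, see \cite[\S2.7]{JK}, \cite{GKS}
and \cite[\S2]{Fayers}. The vector $(c_j)$ modulo $\Z(1,\dots,1)$ depends only on
the $w_i$-core of $\mu$, and gives a bijection between $w_i$-cores and
$\Z^{w_i}/\Z(1,\dots,1)$. The number (\ref{e:weight}) is the $w_i$-weight of $\mu$.
The partitions with a given core, counted by weight, have generating function
$\prod_{j\ge1}(1-t^j)^{-w_i}$.

It follows that $\phi$ modulo $\delta$ determines the cores, and that a chain with
these cores has type $\phi$ exactly when the contributions to $N$ add up to
$N(\phi)$. Hence $m(\phi)$ is the coefficient of $t^{N(\phi)}$ in
\[
\prod_{j\ge1}\Bigl((1-t^j)^{-\sum_i(w_i-1)}\prod_{a\in\PP^1}(1-t^{j\deg a})^{-1}\Bigr).
\]
The inner product is the zeta function $1/((1-t^j)(1-qt^j))$, and
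$|I|=1+\sum_i(w_i-1)$.
\end{proof}

\section{The fundamental region}
We now show that, for suitable types, almost every minimal pair is indecomposable
as a sheaf. Write $N=N_L$. The implied constants below are independent of $F$ and
of the marked points.

\begin{lemma}
\label{l:torsion}
If $\phi$ has positive rank and strict dimension vector, the number of minimal
pairs $(X,s)$ of type $\phi$ in which $X$ is not a bundle is $O(q^{N(\phi)-1})$.
\end{lemma}

\begin{proof}
Fix a closed point $a$, and let $S$ be the simple quotient of $L$ at $a$. The line
bundles containing $L$ with quotient supported at $a$ form a chain
$L=L_0\subset L_1\subset\cdots$, with $L_h/L_{h-1}\cong\tau^{-h}S$. Suppose that
$U$ is uniserial, supported at $a$, and that $z:L\to U$ is nonzero with cokernel of
length $h$. Then $z$ extends to an epimorphism $L_h\to U$. Namely, $U$ has top
$\tau^{-h}S$, so it is a quotient of $L_h$. The restriction of the quotient map to
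$L$ has the same image as $z$, so differs from $z$ by a unit in the local ring of
$\PP^1$ at $a$. In particular $(U,z)$ is determined up to isomorphism by $a$, $h$
and the length of $U$.

Now write $X=Y\oplus Z$ with $Y$ a bundle and $Z\neq0$ torsion, and write
$s=(y,z)$. The pairs $(Y,y)$ and $(Z,z)$ are minimal. Decompose $Z$ into uniserial
sheaves $U_r$, and let $h_r$ be the length of the cokernel of the component
$z_r:L\to U_r$. Minimality implies that no $z_r$ factors through $y$ or through
another component of $z$. This has two consequences for the summands supported at
$a$.

First, their $h_r$ are distinct, since of two quotients of $L_h$ supported at $a$,
one is a quotient of the other. Second, $y$ extends to $L_{h_r+1}$. Otherwise the
largest $L_h$ to which it extends has $h\le h_r$. Then $Y/L_h$ has no torsion at
$a$, so $\Ext^1(Y/L_h,U_r)=0$. The map $L_h\subseteq L_{h_r}\to U_r$ therefore
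extends to $Y$, and $z_r$ factors through $y$.

Let $L'\supset L$ be the line bundle such that $L'/L$ has the same support as $Z$,
and length $1+\max h_r$ at each point of this support. It depends only on $(Z,z)$.
The map $y$ extends to a minimal pair $y':L'\to Y$, and $(X,s)$ is determined by
$(Z,z)$ and $(Y,y')$. For a simple sheaf $S'$ put
$\nu(S')=\langle Y,S'\rangle\ge0$. Serre duality and the distinctness of the $h_r$
give
\[
\langle L'/L,Y\rangle\le-\sum_r\nu(\tp U_r),\qquad
(Y,Z)=\sum_r\nu(\tp U_r)-\sum_r\nu(\tau\soc U_r).
\]
As $N(\phi)=N(Y)+N(Z)-(Y,Z)$, we obtain
\begin{equation}
\label{e:torsion}
N_{L'}(Y)\le N(\phi)-N(Z)-b,\qquad\text{where }b=\sum_r\nu(\tau\soc U_r).
\end{equation}
Theorem~\ref{t:pairs} now gives $0\le N(Z)\le N(\phi)$. Also $[Z]$ has only
finitely many possible values modulo $\delta$, since the dimension vector of $Y$ is
strict. Thus there are only finitely many possibilities for $[Z]$, and we fix one.

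There are $O(q^{N(Z)})$ choices for $(Z,z)$. By (\ref{e:torsion}) and
Theorem~\ref{t:pairs}, those with $b>0$ contribute $O(q^{N(\phi)-1})$ pairs.

Suppose that $b=0$. Then $Z$ is supported at the marked points, so the number of
choices for $(Z,z)$ is bounded, and it suffices to show that $N(Z)>0$. We have
\[
\langle Z,S_{ij}\rangle=|\{r\mid\tp U_r\cong S_{ij}\}|-|\{r\mid\tau\soc U_r\cong S_{ij}\}|.
\]
If $\nu(S_{ij})>0$, the second set is empty. If $\nu(S_{ij})=0$, the left side is
$\langle\phi,S_{ij}\rangle$, which is non-negative by strictness. So these numbers
are all non-negative. Their sum over $j$ is $\langle Z,\delta\rangle=0$, so they all
vanish. Thus $[Z]$ is a positive multiple of $\delta$, and $N(Z)>0$.
\end{proof}

Recall that a nonzero $\alpha\in\Gamma$ with non-negative coordinates is in the
\emph{fundamental region} if its support is connected and $(\alpha,\alpha_v)\le0$
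for all $v\in I$.

\begin{lemma}
\label{l:fund}
Let $\phi=\alpha+d\delta$, where $\alpha$ is in the fundamental region and
$(\alpha,\alpha)<0$, and suppose that $N(\phi)\ge0$. The number of pairs $(X,s)$ of
type $\phi$ with $X$ absolutely indecomposable and $s\neq0$ is
$q^{N(\phi)}+O(q^{N(\phi)-1})$.
\end{lemma}

\begin{proof}
The vector $\alpha$ is an imaginary root, so it has positive rank and is strict.
By Theorem~\ref{t:pairs} and Lemma~\ref{l:torsion}, we need only bound the number of
minimal pairs in which $X$ is a bundle, but not absolutely indecomposable.

We use an identity of Kac \cite{Kac}. Suppose that $\alpha=\beta+\gamma$, where
$\beta$ and $\gamma$ are nonzero with non-negative coordinates. Write
$\alpha=\sum n_v\alpha_v$ and $\beta=\sum t_vn_v\alpha_v$. Summing over the vertices
and edges in the support of $\alpha$, we have
\[
(\beta,\gamma)=\sum_v(\alpha,\alpha_v)\,n_vt_v(1-t_v)-\sum_{\{u,v\}}n_un_v(t_u-t_v)^2 .
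\]
This is negative if the $t_v$ are not all equal. If they all equal $t$, it is
$t(1-t)(\alpha,\alpha)$, which is again negative.

If $X=X_1\oplus X_2$ with both summands nonzero, then $s$ gives minimal pairs on
$X_1$ and $X_2$, and
\[
N(X_1)+N(X_2)=N(\phi)+(X_1,X_2)\le N(\phi)-1.
\]
Both terms on the left are non-negative, so only finitely many types occur. By
Theorem~\ref{t:pairs} there are $O(q^{N(\phi)-1})$ such pairs.

If $X$ is indecomposable but not absolutely so, it is obtained by restriction of
scalars from an indecomposable of type $\phi/r$ over the extension of $F$ of some
degree $r>1$. The map $s$ comes from a minimal pair over that field. There are
$O(q^{rN(\phi/r)})$ of these, and
\[
rN(\phi/r)=\langle L,\phi\rangle-\langle\phi,\phi\rangle/r<N(\phi). \qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{t:natural} and \ref{t:special}}
\label{s:main}
We return to an algebraically closed field $K$. Let $\phi$ have positive rank. By
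\cite[Lemma 1]{CB}, the underlying bundle of an indecomposable of type $\phi$
belongs to a finite list depending only on $\mathbf{w}$ and $\phi$. For each $E$ in
the list, the parabolic structures form a product of flag varieties. The connected
group $\Aut(E)$ acts on it, with the isomorphism classes as orbits, and the
stabilizers are connected, being unit groups of algebras. If $V$ is an invariant
constructible subset and $V_j$ is the union of its orbits of dimension $j$, the
\emph{number of parameters} of $V$ is $\max_j(\dim V_j-j)$. We also take the maximum
over $E$.

We reduce to finite fields in the usual way, as in \cite{KR} and \cite[\S4]{CB}.
Choose the coordinate so that infinity is unmarked. Treating the marked points as
variables, the subsets defined by indecomposability and $L$-speciality are
constructible over $\Z[x_1,\dots,x_k,\prod_{i<j}(x_i-x_j)^{-1}]$. By
constructibility of the dimension and the number of components of geometric fibres,
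we can specialize the marked points into the algebraic closure of a finite field
without changing, for finitely many given subsets, their emptiness, their number of
parameters, or their number of orbits when this is finite.

So assume that $K$ is the algebraic closure of a finite field. Let $F$ range over
the finite subfields of $K$ containing a sufficiently large one $F_0$, and put
$q=|F|$. By Lang's theorem, the absolutely indecomposable bundles over $F$
correspond to the Frobenius-stable orbits of indecomposables over $K$. By the
Lang--Weil estimates, a non-empty subset has $m$ parameters if and only if its
number of Frobenius-stable orbits lies between two positive constant multiples of
$q^m$.

Let $s_v(\phi)=\phi-(\phi,\alpha_v)\alpha_v$. The next lemma refines the reflection
argument of \cite[\S4]{CB}. The new point is that the reflections preserve
$\Hom(\OO(\oc),-)$.

\begin{lemma}
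\label{l:reflect}
Let $\phi$ be an imaginary root of positive rank and let $v\in I$. For $F_0$ large
enough, the number of absolutely indecomposable bundles $X$ over $F$ with
$\Hom(\OO(\oc),X)\neq0$ is the same in types $\phi$ and $s_v(\phi)$.
\end{lemma}

\begin{proof}
Let $\RR=D^b(\Coh\XX)/\Sigma^2$ be the root category over $F$, where $\Sigma$ is the
shift. For a field $\Lambda$ in which $q=1$, Peng and Xiao \cite{PX} define a
$\hat\Gamma$-graded Lie algebra $L_\Lambda(\RR)$. It is the direct sum of
$\Lambda\otimes\hat\Gamma$ and a space with basis $u_X$, indexed by the
indecomposables of $\RR$. If $X\not\cong\Sigma Y$, then $[u_X,u_Y]$ is a linear
combination of elements $u_Z$ for which there is a triangle $X\to Z\to Y\to$ or
$Y\to Z\to X\to$.

Let $S=\OO$ if $v=*$, and $S=S_{ij}$ if $v=ij$. Put $e=u_S$, $f=-u_{\Sigma S}$ and
$h=[e,f]$. We need two results from \cite{CB}.
\begin{itemize}
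\item[(i)] The element $h$ acts in degree $\psi$ as $(\alpha_v,\psi)$. There is a
function $\kappa$, depending only on $\mathbf{w}$ and $v$, such that
$(\ad e)^{\kappa(\psi)}$ and $(\ad f)^{\kappa(\psi)}$ vanish in degree $\psi$
\cite[Theorem 2, Lemma 10]{CB}.
\item[(ii)] Given $\kappa$ and $\phi$, any $\hat\Gamma$-graded Lie algebra over a
field of sufficiently large characteristic, having elements $e,f$ of degrees
$\alpha_v,-\alpha_v$ with the properties in (i), has components of equal dimension
in degrees $\phi$ and $s_v(\phi)$ \cite[Lemma 9]{CB}.
\end{itemize}
Choose $F_0$ so that $|F_0|-1$ is divisible by a sufficiently large prime, and let
$\Lambda$ have this characteristic.

Let $M$ be the span of the $u_X$ with $\Hom_\RR(\OO(\oc),X)\ne0$. Both
$\Hom(\OO(\oc),S)$ and $\Ext^1(\OO(\oc),S)$ vanish, so the cohomological functor
$\Hom_\RR(\OO(\oc),-)$ kills $S$ and $\Sigma S$. It follows that $M$ is a module for
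$\mathfrak{s}=\Lambda e\oplus\Lambda h\oplus\Lambda f$. Apply (ii) to
$\mathfrak{s}\ltimes M$, with $M$ as an abelian ideal. Since $\phi$ and $s_v(\phi)$
are imaginary of positive rank, this shows that the number of indecomposable bundles
over $F$ with $\Hom(\OO(\oc),X)\neq0$ is the same in these two types.

We may arrange that the same holds for $\phi/r$ whenever $r$ divides $\phi$. An
indecomposable of type $\phi$ over $F$ corresponds to a Galois orbit of some number
$r$ of indecomposables of type $\phi/r$ over $K$, and the condition on $\Hom$ is
compatible with this. The assertion follows by induction on the divisibility of
$\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:special}]
Serre duality shows that a bundle $X$ is $L$-special if and only if the dual bundle
$X^\vee$ is $(\tau L)^\vee$-special, and that
$\langle(\tau L)^\vee,X^\vee\rangle=-\langle L,X\rangle$. Duality and twisting
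preserve indecomposability, the function $p$, and the counts over $F$. By
\cite[Theorem 1]{CB} they also preserve the set of roots of positive rank. We may
therefore assume that $L=\OO(\oc)$ and $\langle L,\phi\rangle\le0$. Writing
$\phi=\alpha+d\delta$, we have $\langle L,\phi\rangle=d$. A bundle $X$ of type $\phi$
is now $L$-special exactly when $\Hom(L,X)\neq0$, and
\[
N_L(\phi)=p(\phi)-1-|\langle L,\phi\rangle|.
\]

Each absolutely indecomposable $L$-special bundle over $F$ gives a minimal pair, so
there are at most $P_{N_L(\phi)}(q)$ of them. Thus there are none if $N_L(\phi)<0$,
there is at most one if $N_L(\phi)=0$, and they depend on at most $N_L(\phi)$
parameters. If there is one, $\phi$ is a root by \cite[Theorem 1]{CB}.

Conversely, suppose that $\phi$ is a root with $N_L(\phi)\ge0$. Then $p(\phi)\ge1$,
so $\phi$ is imaginary. Reflections change neither $d$ nor $p(\phi)$, so by
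Lemma~\ref{l:reflect} we may assume that $\alpha$ is in the fundamental region. If
$(\alpha,\alpha)<0$, existence follows from Lemma~\ref{l:fund}.

If $(\alpha,\alpha)=0$, then $p(\phi)=1$ and $d=0$. The support of $\alpha$ is an
extended Dynkin diagram, and discarding the zero subspaces in the flags, we may
assume that $\XX$ is tubular and that $\alpha$ is $m$ times the minimal imaginary
root. That root has rank $w$, the least common multiple of the weights. By
\cite[\S5]{GL} and \cite{LM}, the bundles $\tau^jL$ ($j\in\Z/w\Z$) are the simple
objects of a tube of rank $w$. Let $X$ be the indecomposable in this tube with socle
$L$ and length $mw$. Its type $m\sum_j[\tau^jL]$ is fixed by $\tau$, so lies in the
radical of $(-,-)$. It has rank $mw$, and $\langle L,X\rangle=0$. Hence $[X]=\phi$,
and $\Hom(L,X)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:natural}]
Torsion sheaves have natural cohomology, so by \cite[Theorem 1]{CB} we need only
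consider a root $\phi$ of rank $n>0$. If it is real, then $p(\phi)=0$ and
Theorem~\ref{t:special} shows that the indecomposable of type $\phi$ is never
$L$-special.

Let $\phi$ be imaginary. There are finitely many line bundles up to twisting by
$\oc$, and $\langle L(\oc),\phi\rangle=\langle L,\phi\rangle-n$. So only finitely
many $L$ satisfy $|\langle L,\phi\rangle|<p(\phi)$. By Theorem~\ref{t:special}, the
indecomposables without natural cohomology depend on at most $p(\phi)-1$ parameters.
It remains to check that the indecomposables of type $\phi$ depend on at least
$p(\phi)$ parameters.

If $p(\phi)=1$, this holds because there are infinitely many. Otherwise, since the
number of parameters is invariant under the reflections $s_v$ \cite[Lemma 12]{CB},
we may assume that $\phi$ is as in Lemma~\ref{l:fund}, with $L$ chosen so that
$\chi=\langle L,\phi\rangle\ge p(\phi)$. By Theorem~\ref{t:special}, every absolutely
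indecomposable $X$ of type $\phi$ has $\dim\Hom(L,X)=\chi$, so gives at most
$(q^\chi-1)/(q-1)$ pairs with $s\neq0$. As $N_L(\phi)=\chi+p(\phi)-1$,
Lemma~\ref{l:fund} shows that the number of such $X$ is at least
$q^{p(\phi)}(1+o(1))$.
\end{proof}

\section{Proof of Theorem \ref{t:split}}
Here $K$ is any algebraically closed field. Consider parabolic bundles with flags
only at $a_1,\dots,a_{k-1}$. A labelling corresponds to the line bundles
\[
L_r=\OO\Bigl(e_r\oc+\sum_{i<k}\ell_i(r)\ox_i\Bigr).
\]
The local flag-preserving maps $L_r\to L_s$ form a line bundle on $\PP^1$ of degree
$e_s-e_r-\inv(r,s)$. Write $r\preceq s$ if $\Hom(L_r,L_s)\ne0$. This is a preorder,
two vertices are equivalent exactly when their line bundles are isomorphic, and they
are joined in the graph exactly when they are incomparable.

\medskip
\noindent
\emph{Sufficiency.}
Take a labelling with connected graph. Under either of the extra hypotheses the $L_r$
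are pairwise non-isomorphic, so we can renumber them so that $r\preceq s$ implies
$s\le r$. An endomorphism of $Y=\bigoplus_rL_r$ then acts on the fibre at $a_k$ by an
upper triangular matrix, whose $(s,r)$ entry vanishes whenever $r$ and $s$ are joined.

Let $u$ be an upper unitriangular matrix. Define $X$ by giving $Y$ the complete flag
at $a_k$ whose stabilizer is $uB^-u^{-1}$, where $B^-$ is the group of lower triangular
matrices. Then $X$ has underlying bundle $E$ and dimension vector $\alpha$. If $g$ is
the matrix of an idempotent endomorphism of $X$, then $\epsilon=u^{-1}gu$ is both upper
and lower triangular, so it is diagonal with entries $0$ and $1$. If $\epsilon\ne0,1$,
connectedness gives an edge $s<r$ with $\epsilon_s\neq\epsilon_r$. The $(s,r)$ entry of
$u\epsilon u^{-1}$ is a nonzero polynomial in $u$, as one sees by taking an elementary
matrix. Choose $u$ so that none of these finitely many polynomials vanishes. Then the
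only idempotents are $0$ and $1$, so $X$ is indecomposable.

\medskip
\noindent
\emph{Necessity.}
Let $X$ be indecomposable, and obtain $Y$ by forgetting the flag at $a_k$. Construct a
filtration
\[
0=Y_{n+1}\subset Y_n\subset\dots\subset Y_1=Y
\]
by choosing $L_r=Y_r/Y_{r+1}$ to be a line subbundle of $Y/Y_{r+1}$, with the induced
flags, whose underlying line bundle has maximal degree, and subject to this, with
$\sum_i\ell_i(r)$ maximal. The degrees are those of $E$, in the order
$e_1\le\dots\le e_n$, and we obtain a labelling. It has two properties.

\medskip
\noindent
(a) \emph{If $r+1\preceq r$, then $L_r\cong L_{r+1}$.}
The hypothesis forces $e_r=e_{r+1}$ and $\ell_i(r+1)\le\ell_i(r)$ for all $i$. The
bundle underlying $Y_r/Y_{r+2}$ is $\OO_{\PP^1}(e_r)^2$, and each of its line subbundles
of degree $e_r$ has labels at least those of $L_{r+1}$. If $\ell_i(r+1)<\ell_i(r)$, the
flag at $a_i$ contains a line in position $\ell_i(r)$. The subbundle of degree $e_r$
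through this line contradicts the choice of $L_{r+1}$.

\medskip
\noindent
(b) \emph{There is no $1\le m<n$ such that $r\preceq s$ whenever $r\le m<s$.}
Otherwise, the sheaf $\mathcal{H}$ on $\PP^1$ of local flag-preserving maps
$Y/Y_{m+1}\to Y_{m+1}$ is filtered by line bundles of non-negative degree. Thus
$H^1(\mathcal{H})=0$, and $\mathcal{H}$ is generated by global sections. The inclusion
$Y_{m+1}\subset Y$ splits locally, so it splits globally. Changing the splitting by a
section of $\mathcal{H}$, we can realize any complement to $Y_{m+1}$ in the fibre at
$a_k$. Some complement is compatible with the flag there, and this decomposes $X$.

\medskip
Suppose that the graph is disconnected. We claim that the vertices split into non-empty
sets $A$ and $B$, with every element of $A$ strictly below every element of $B$. If the
graph has no edges, the preorder is total, and the claim holds because by (b) the
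vertices are not all equivalent. Otherwise take a component with at least two vertices.
A vertex $t$ outside it is comparable with all of its vertices, and cannot satisfy
$r\preceq t\preceq s$ when $r$ and $s$ are joined. So $t$ is strictly above the whole
component or strictly below it, and again the claim follows.

By (a), there is no $r\in B$ with $r+1\in A$. Thus $A=\{1,\dots,m\}$ for some $m$,
contrary to (b). This proves Theorem~\ref{t:split}.

\begin{thebibliography}{99}

\bibitem{CB}
W. Crawley-Boevey, Kac's Theorem for weighted projective lines,
\emph{J. Eur. Math. Soc.} 12 (2010), 1331--1345; arXiv:math/0512078.

\bibitem{CBV}
W. Crawley-Boevey and M. Van den Bergh, Absolutely indecomposable representations and
Kac-Moody Lie algebras, \emph{Invent. Math.} 155 (2004), 537--559.

\bibitem{Fayers}
M. Fayers, Weights of multipartitions and representations of Ariki--Koike algebras,
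\emph{Adv. Math.} 206 (2006), 112--144.

\bibitem{GKS}
F. Garvan, D. Kim and D. Stanton, Cranks and $t$-cores,
\emph{Invent. Math.} 101 (1990), 1--17.

\bibitem{GL}
W. Geigle and H. Lenzing, A class of weighted projective curves arising in representation
theory of finite dimensional algebras, in: Lecture Notes in Math. 1273, Springer, 1987,
265--297.

\bibitem{JK}
G. James and A. Kerber, \emph{The representation theory of the symmetric group},
Addison-Wesley, 1981.

\bibitem{Kac}
V. G. Kac, Infinite root systems, representations of graphs and invariant theory,
\emph{Invent. Math.} 56 (1980), 57--92.

\bibitem{KR}
H. Kraft and Ch. Riedtmann, Geometry of representations of quivers, in: London Math. Soc.
Lecture Note Ser. 116, Cambridge Univ. Press, 1986, 109--145.

\bibitem{LV}
H. Larson and S. Vemulapalli, Brill--Noether theory of smooth curves in the plane and on
Hirzebruch surfaces, arXiv:2408.12678.

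\bibitem{LM}
H. Lenzing and H. Meltzer, Sheaves on a weighted projective line of genus one, and
representations of a tubular algebra, in: CMS Conf. Proc. 14, Amer. Math. Soc., 1993,
313--337.

\bibitem{Letellier}
E. Letellier, Higgs bundles and indecomposable parabolic bundles over the projective line,
arXiv:1609.04875.

\bibitem{Mellit}
A. Mellit, Poincar\'e polynomials of character varieties, Macdonald polynomials and affine
Springer fibers, \emph{Ann. of Math.} 192 (2020), 165--228.

\bibitem{MS}
S. Mozgovoy and O. Schiffmann, Counting Higgs bundles and type $A$ quiver bundles,
\emph{Compos. Math.} 156 (2020), 744--769.

\bibitem{PX}
L. Peng and J. Xiao, Triangulated categories and Kac-Moody algebras,
\emph{Invent. Math.} 140 (2000), 563--603.

\bibitem{PS}
P.-G. Plamondon and O. Schiffmann, Kac polynomials for canonical algebras,
arXiv:1602.01207.

\bibitem{Ringel}
C. M. Ringel, \emph{Tame algebras and integral quadratic forms},
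Lecture Notes in Math. 1099, Springer, 1984.

\end{thebibliography}

\end{document}
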